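\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[Pre-sections and boundary in positive curvature]{A Short Proof that Pre-sections Force Boundary in Positive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corro and Moreno proved that a closed singular Riemannian foliation of a positively curved manifold has a leaf space with boundary as soon as it admits a nontrivial pre-section. We give a short proof. A scalar Riccati inequality shows that every horizontal geodesic meets a singular leaf, and a dimension count then produces a boundary face.
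\end{abstract}

\maketitle

\section*{Introduction}

In the study of positively curved manifolds with symmetry, the boundary of the quotient carries much of the available information, and it is useful to know when it is nonempty. For isometric actions, Wilking \cite{Wilking2006} proved that a nontrivial principal isotropy group is enough. The fixed points of such a group contain a proper totally geodesic submanifold which meets all orbits and contains the normal spaces of the principal ones. This is the core of Grove and Searle \cite{GroveSearle}.

Gorodski, Olmos and Tojeiro \cite{GOT} studied submanifolds with these properties for general actions. Magata \cite{Magata} carried the notion over to singular Riemannian foliations, under the name \emph{pre-section} (Definition~\ref{D: presection}). The main result of Corro and Moreno \cite{CM} says that a pre-section forces boundary even when no group is present.

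\begin{mtheorem}[Corro--Moreno]\label{T: main}
Suppose that a closed singular Riemannian foliation $\FF$ of a complete manifold $M$ of positive sectional curvature admits a nontrivial pre-section. Then the leaf space $M/\FF$ has nonempty boundary.
\end{mtheorem}

The proof in \cite{CM} studies the pre-section at singular points. It establishes a slice theorem for pre-sections, passes to the spheres normal to the strata, and runs an induction on dimension. Each step of the induction uses Wilking's theorem that the dual foliation has a single leaf \cite{Wilking2007}.

The proof given here needs no dual foliation, no slice theorem for pre-sections and no induction, and it looks at the pre-section only along one geodesic of regular points. We derive Theorem~\ref{T: main} from the following statement.

\begin{mtheorem}\label{T: geodesics}
Under the hypotheses of Theorem~\ref{T: main}, every horizontal geodesic $\RR\to M$ meets a singular leaf.
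\end{mtheorem}

Indeed, a geodesic avoiding the singular leaves can be moved into the pre-section. There, a parallel field normal to the pre-section is tangent to the leaves at all times, and a Riccati inequality rules this out. Theorem~\ref{T: main} follows because strata of codimension at least two in the leaf space are too small to meet every horizontal geodesic.

The ingredients are known, and our contribution is to observe that they suffice. The plan of testing positive curvature along a generic horizontal geodesic comes from Wilking's isotropy lemma \cite{Wilking2006}. Gorodski and Lytchak \cite[Proposition~5.2]{GL} use a related argument for reductions of representations. The dimension count in Lemma~\ref{L: count} is that of Lytchak and Thorbergsson \cite[Section~4.1]{LT}. Lemma~\ref{L: slide} is the classical regular case of equifocality \cite{AT}. The inequality in Lemma~\ref{L: Riccati} is a case of O'Neill's formula for mixed curvatures \cite{ONeill}, which Walschap \cite{Walschap} used in a similar way for foliations with integrable horizontal distribution. We prove all three lemmas in full. From the theory of foliations we quote only the standard local structure recalled in Section~\ref{S: Preliminaries}.

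\section{Preliminaries}\label{S: Preliminaries}

Throughout, $M$ is a connected complete Riemannian manifold of dimension $n$. Geodesics have unit speed. Nothing in this section involves pre-sections or a curvature assumption.

\subsection{Singular Riemannian foliations}\label{Ss: SRF}

A \emph{singular Riemannian foliation} $\FF$ partitions $M$ into connected injectively immersed submanifolds, the \emph{leaves}, subject to two conditions. The tangent spaces of the leaves are spanned by a family of smooth vector fields on $M$, and a geodesic orthogonal to the leaves at one time is orthogonal to them at all times. Such geodesics are called \emph{horizontal}. We write $L_p$ for the leaf through $p$, and $\nu_p$ for normal spaces in $M$.

We assume that $\FF$ is \emph{closed}, that is, its leaves are closed subsets of $M$. Neither $M$ nor the leaves need be compact. Let $k$ be the smallest codimension of a leaf. As in \cite{CM}, the foliation with a single leaf counts as trivial, so that $k\geq 1$. (For $k=0$ the leaf space is a point, and whether it has boundary is a matter of convention.)

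Leaves of codimension $k$ are \emph{regular}, and the others are \emph{singular}. The regular leaves fill an open dense set $M_{\reg}$. Each point of $M_{\reg}$ has a neighborhood $U$ with a Riemannian submersion $\sigma\colon U\to B$ whose fibers are the components of the intersections of the leaves with $U$. We call these maps \emph{local submersions}. Near a common point of their domains, two local submersions differ by an isometry between open subsets of their bases. The horizontal geodesics in $U$ are exactly the horizontal lifts of the geodesics of $B$. See \cite{Molino} and \cite[Chapter~1]{GW}.

\subsection{Strata and infinitesimal foliations}

The union of the leaves of a given dimension $d$ has countably many components, called \emph{strata}. Each stratum $S$ is an embedded submanifold, on which $\FF$ restricts to a regular foliation. Its \emph{quotient codimension} is
\[
c(S)=k-(\dim S-d).
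\]
The leaf space $M^*=M/\FF$ is a $k$-dimensional Alexandrov space, with curvature locally bounded below. We denote the image of $q\in M$ by $q^*$.

\begin{prop}[{see \cite[Chapter~6]{Molino} and \cite[Sections~2.1--2.3]{LT}}]\label{P: local}
Let $q$ be a point of a singular stratum $S$.
\begin{enumerate}[(a)]
\item The space $\nu_qS$ is nonzero and carries a closed singular Riemannian foliation $\FF_q$ of codimension $c(S)$, invariant under positive homotheties. Its leaves lie in spheres about the origin, and the origin is its only point leaf. In particular $c(S)\geq 1$.
\item The tangent cone of $M^*$ at $q^*$ is the quotient of $\RR^{k-c(S)}\times(\nu_qS/\FF_q)$ by a finite group $\Gamma$ of isometries fixing the vertex.
\end{enumerate}
\end{prop}

\subsection{Boundary of the leaf space}

The boundary of a one-dimensional Alexandrov space is its set of endpoints. In higher dimensions, a point lies in the boundary if its space of directions has nonempty boundary \cite{BGP}. The next fact is well known (compare \cite{Moreno}), and we include the verification.

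\begin{lemma}\label{L: face}
If $S$ is a singular stratum with $c(S)=1$, then $q^*\in\partial M^*$ for all $q\in S$.
\end{lemma}

\begin{proof}
The spheres about the origin of $\nu_qS$ contain no point leaves, so they have positive dimension and are connected. A regular leaf of $\FF_q$ is open and closed in its sphere, hence equal to it. By homothety invariance every such sphere is a leaf. The tangent cone at $q^*$ is therefore $(\RR^{k-1}\times[0,\infty))/\Gamma$, where $\Gamma$ acts as a finite subgroup of $O(k-1)$.

If $k=1$, this is a ray and $q^*$ is an endpoint. If $k\geq2$, the space of directions at $q^*$ is $H/\Gamma$, where $H$ is the closed unit hemisphere. Choose a unit vector $x\in\RR^{k-1}$ outside the finitely many proper subspaces fixed by nontrivial elements of $\Gamma$. Then $x\in\partial H$, and $H\to H/\Gamma$ is a local isometry at $x$. So $H/\Gamma$ has nonempty boundary.
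\end{proof}

\section{Horizontal geodesics and pre-sections}

Call a horizontal geodesic \emph{regular} if it is defined on all of $\RR$ and contained in $M_{\reg}$.

\subsection{Regular geodesics}

We first show that regular geodesics exist when $M^*$ has no boundary, and then that they can be moved along the leaves.

\begin{lemma}\label{L: count}
If there is no regular horizontal geodesic, then some singular stratum $S$ has $c(S)=1$.
\end{lemma}

\begin{proof}
For a stratum $S$ with leaves of dimension $d$, let $D_S\subset TM$ be the set of unit vectors based in $S$ and normal to the leaves. It is a sphere bundle over $S$, of dimension
\[
\dim S+(n-d-1)=n+k-1-c(S).
\]
The corresponding bundle $D_{\reg}$ over $M_{\reg}$ has dimension $n+k-1$.

Let $\Phi\colon\RR\times TM\to TM$ be the geodesic flow. By hypothesis, the geodesic determined by any vector of $D_{\reg}$ meets a singular leaf, and it does so orthogonally. Hence
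\[
D_{\reg}\subset\bigcup_{S\text{ singular}}\Phi(\RR\times D_S).
\]
The union is countable. Since $\Phi$ is smooth, the term indexed by $S$ has Hausdorff dimension at most $n+k-c(S)$. So $c(S)\leq1$ for some singular $S$, and $c(S)=1$ by Proposition~\ref{P: local}(a).
\end{proof}

\begin{lemma}\label{L: slide}
If $\gamma$ is a regular horizontal geodesic, then a regular horizontal geodesic starts at every point of the leaf $L=L_{\gamma(0)}$.
\end{lemma}

\begin{proof}
For $T>0$, let $C_T$ be the set of unit normal vectors $v$ of $L$ such that
\[
\exp(tv)\in L_{\gamma(t)}\qquad\text{for all }|t|\leq T,
\]
and let $P_T\subset L$ be the set of their foot points. Then $\gamma(0)\in P_T$. The leaves are closed, so $C_T$ is closed in the unit normal bundle of $L$. This bundle has compact fibers, so $P_T$ is closed in $L$.

To see that $P_T$ is open in $L$, take $v\in C_T$ and set $\alpha(t)=\exp(tv)$. Cut $[-T,T]$ at $0$ and at finitely many other points, so that each piece of $\alpha$ lies in the domain of a local submersion $\sigma_i$. Starting at $x\in L$ and working outward in both directions, lift the geodesics $\sigma_i\circ\alpha$ horizontally, one after another. By continuous dependence on initial conditions, the lifts exist and stay close to $\alpha$ when $x$ is close to $\alpha(0)$ in $L$. They join without corners, since consecutive submersions differ by an isometry near the point where $\alpha$ was cut. We obtain a horizontal geodesic from $x$ which at each time lies in the same fiber as $\alpha(t)$, hence in $L_{\gamma(t)}$. Thus $x\in P_T$.

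As $L$ is connected, $P_T=L$. For each $p\in L$, the sets $C_T\cap\nu_pL$ are then nonempty, compact and decreasing in $T$. A vector in their intersection gives the required geodesic.
\end{proof}

\subsection{Pre-sections in positive curvature}

We use the definition of \cite{CM}.

\begin{definition}\label{D: presection}
A \emph{pre-section} of $(M,\FF)$ is a connected embedded submanifold $N\subset M$ such that
\begin{enumerate}[(A)]
\item\label{A} $N$ is complete and totally geodesic;
\item\label{B} every leaf meets $N$;
\item\label{C} $\nu_pL_p\subset T_pN$ whenever $p\in N\cap M_{\reg}$.
\end{enumerate}
It is \emph{nontrivial} if it is neither $M$ nor a point.
\end{definition}

Taking orthogonal complements, \eqref{C} says that at regular points every vector normal to $N$ is tangent to the leaf. The following lemma is the only place where curvature enters.

\begin{lemma}\label{L: Riccati}
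If $M$ has positive sectional curvature, then no regular horizontal geodesic $\gamma$ carries a parallel unit vector field $E$ that is everywhere tangent to the leaves.
\end{lemma}

\begin{proof}
Suppose that $E$ is such a field. Let $\II$ be the second fundamental form of the regular leaves, and define a smooth function on $\RR$ by $u=\langle\II(E,E),\gamma'\rangle$. We claim that
\begin{equation}\label{E: Riccati}
u'\geq u^2+\sec(\gamma',E).
\end{equation}

Fix $t_0$ and a local submersion $\sigma\colon U\to B$ around $\gamma(t_0)$. For small $\varepsilon>0$, the distance $h$ in $B$ from $\sigma(\gamma(t_0-\varepsilon))$ is smooth near $\sigma(\gamma(t_0))$. Near $\gamma(t_0)$, the gradient $X=\nabla(h\circ\sigma)$ is the horizontal lift of $\nabla h$. It is therefore a unit field, normal to the leaves, which extends $\gamma'$. As for any unit gradient field, $\nabla_XX=0$, and the symmetric operator $A=\nabla X$ satisfies the Riccati equation
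\[
\nabla_XA+A^2+R(\,\cdot\,,X)X=0.
\]
Since $X$ is normal and $E$ is tangent to the leaves, $u=-\langle AE,E\rangle$. Since $E$ is parallel,
\[
u'=-\langle(\nabla_XA)E,E\rangle=|AE|^2+\sec(\gamma',E).
\]
Now $|AE|^2\geq\langle AE,E\rangle^2=u^2$, which proves \eqref{E: Riccati}.

In particular $u'>u^2$ on $\RR$. The positive function $\varphi(t)=\exp\bigl(-\int_0^tu\bigr)$ then satisfies $\varphi''=(u^2-u')\varphi<0$. This is impossible, because a positive concave function on $\RR$ is constant.
\end{proof}

\section{Proof of Theorems~\ref{T: main} and~\ref{T: geodesics}}

\begin{proof}[Proof of Theorem~\ref{T: geodesics}]
Let $N$ be a nontrivial pre-section, and suppose that $\gamma$ is a regular horizontal geodesic. By \eqref{B} and Lemma~\ref{L: slide}, we may assume that $p=\gamma(0)$ lies in $N$. Then $\gamma'(0)\in T_pN$ by \eqref{C}, so all of $\gamma$ lies in $N$ by \eqref{A}.

We have $T_pN\neq T_pM$, since otherwise \eqref{A} would give $N\supset\exp_p(T_pM)=M$. Choose a unit vector in $\nu_pN$ and extend it to a parallel field $E$ along $\gamma$. As $N$ is totally geodesic, $E$ stays normal to $N$. Every point of $\gamma$ is regular, so \eqref{C} shows that $E$ is everywhere tangent to the leaves. This contradicts Lemma~\ref{L: Riccati}.
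\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: main}]
By Theorem~\ref{T: geodesics} there is no regular horizontal geodesic. Lemma~\ref{L: count} gives a singular stratum of quotient codimension one, and by Lemma~\ref{L: face} its image lies in $\partial(M/\FF)$.
\end{proof}

\begin{rmk}
The argument needs less than positive sectional curvature. Let $m\geq1$ be the codimension of $N$. It is enough that $\sum_{i=1}^m\sec(v,e_i)>0$ whenever $p\in N\cap M_{\reg}$, $v\in\nu_pL_p$ is a unit vector, and $e_1,\dots,e_m$ is an orthonormal basis of $\nu_pN$. To see this, apply \eqref{E: Riccati} to each member of a parallel orthonormal frame of $\nu N$ along $\gamma$. The average $\bar u$ of the resulting functions satisfies $\bar u'>\bar u^2$, which gives the same contradiction.
\end{rmk}

\end{document}
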